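\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\posR}{\Delta^{+}}
\newcommand{\uqghat}{U_q(\widehat{\g})}
\newcommand{\nc}[1]{\chi^{(#1)}}
\newcommand{\ps}[1]{\psi^{(#1)}}
\newcommand{\nQ}[2]{\overline{Q}{}^{(#1)}_{#2}}

\begin{document}
\title[A short proof of the product formula for KR modules]{A short proof of the product formula for limits of normalized Kirillov-Reshetikhin characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Young predicted that the normalized characters of the Kirillov-Reshetikhin modules attached to a fixed node tend to an explicit product over the positive roots. Lee proved this type by type, leaving out two nodes of $E_8$, and Negu\c{t} proved it in general using shuffle algebras. We give an elementary proof that is the same for all types and all nodes. It consists of a telescoping sum in the $Q$-system and a Weyl group symmetry of the logarithms of the limits.
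\end{abstract}
\maketitle

\section{Introduction}
Fix a finite-dimensional complex simple Lie algebra $\g$, with Dynkin nodes $I$ and positive roots $\posR$. Attached to $a\in I$ and $m\in\Z_{\geq 0}$ is a Kirillov-Reshetikhin (KR) module of highest weight $m\omega_a$ over the untwisted quantum affine algebra $\uqghat$. We write $Q^{(a)}_m$ for its character. Nakajima \cite{Nak} in the simply-laced types, and Hernandez \cite{Her} in all types, showed that these characters satisfy a recursion called the $Q$-system, and that the formal power series
\begin{equation}\label{eqn:limit}
\nc{a}:=\lim_{m\to\infty}e^{-m\omega_a}Q^{(a)}_m\in\Z[[e^{-\alpha_j}]]_{j\in I}
\end{equation}
exists. Hernandez and Jimbo \cite{HJ} identified this series with the character of a prefundamental representation, one of the modules behind Baxter's $Q$-operators \cite{FH1}.

A closed formula for $\nc{a}$ was proposed by Mukhin and Young \cite[Conjecture 6.3]{MY}, as part of a conjecture on minimal affinizations. For a root $\alpha$, let $[\alpha]_a$ be its coefficient at the simple root $\alpha_a$. We give a short proof of the following theorem.

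\begin{thm}\label{thm:main}
For every simple Lie algebra $\g$ and every $a\in I$,
\begin{equation}\label{eqn:main}
\nc{a}=\prod_{\alpha\in\posR}(1-e^{-\alpha})^{-[\alpha]_a}.
\end{equation}
\end{thm}

Types $A_r$, $B_r$, $C_r$ were settled by Naoi \cite{Nao}, and type $G_2$ by Li and Naoi \cite{LN}. The main theorem of Lee \cite{Lee} is (\ref{eqn:main}) for all nodes except two in type $E_8$. Negu\c{t} \cite{Neg1} then obtained all cases; see also \cite{Neg2}. He realizes simple modules over the Borel subalgebra of $\uqghat$ inside the theory of shuffle algebras, computes a graded character there, and passes to a single node using the simplicity of tensor products proved in \cite{FH1}. His method also yields a graded refinement of (\ref{eqn:main}), which we do not consider.

The work closest to ours is \cite{Lee}. From it we take the idea of comparing the two sides of (\ref{eqn:main}) through the relation
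\begin{equation}\label{eqn:rel}
\ps{a}\,s_a(\ps{a})=\prod_{b\neq a}(\nc{b})^{-C_{ab}},\qquad\text{where }\ps{a}:=(1-e^{-\alpha_a})\nc{a}.
\end{equation}
Here $s_a$ is a simple reflection and $C$ is the Cartan matrix. The Weyl group does not act on $\Z[[e^{-\alpha_j}]]_{j\in I}$, so Lee interprets and proves (\ref{eqn:rel}) as an identity of functions. For this he uses linear recurrences for $(Q^{(a)}_m)_{m\geq 0}$, which were unavailable at five nodes of $E_7$ and $E_8$. He then propagates (\ref{eqn:main}) along each Dynkin diagram from certain initial nodes. These are handled by explicit decompositions of KR modules and, in types $E_8$ and $F_4$, by computer algebra.

We replace both steps. First, $s_a(\ps{a})$ turns out to be a power series, and summing a telescoping form of the $Q$-system computes it. This gives (\ref{eqn:rel}) at every node. Second, no initial nodes are needed. Together with the evident identities $s_a(\nc{b})=\nc{b}$ for $b\neq a$, the relation (\ref{eqn:rel}) shows that
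$$
\sum_{a\in I}\log\nc{a}\otimes\alpha_a+\sum_{\alpha\in\posR}\log(1-e^{-\alpha})\otimes\alpha
$$
is invariant under the Weyl group. All its exponents lie in the negative cone, so it is zero, and this is (\ref{eqn:main}). Beyond highest weight theory and the Weyl group invariance of characters, the only result we quote is the theorem of Nakajima and Hernandez mentioned above, which is also the starting point of \cite{Lee}.

Some of the devices are classical. The telescoping sum is the reduction of order for a second order difference equation, and the final vanishing argument is of the kind used to prove the Weyl-Kac denominator formula. Weyl group invariance was already combined with the $Q$-system and a convergence property in \cite{HKOTY}, there to derive fermionic formulas.

Section \ref{sec:framework} fixes the notation and lets the Weyl group act on formal sums. Section \ref{sec:rel} establishes (\ref{eqn:rel}), and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

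\section{Limits of normalized characters and their logarithms}\label{sec:framework}
This section states the quoted result and explains how reflections are applied to power series.

\subsection*{Notation}
\begin{itemize}
\item $\h$ : Cartan subalgebra of $\g$
\item $\alpha_a,\ h_a,\ \omega_a\ (a\in I)$ : simple roots, simple coroots, fundamental weights
\item $C_{ab}=\alpha_b(h_a)$ : entries of the Cartan matrix, so that $\alpha_a=\sum_{b\in I}C_{ba}\omega_b$
\item $Q=\bigoplus_{a\in I}\Z\alpha_a$ and $Q^{+}=\bigoplus_{a\in I}\Z_{\geq 0}\alpha_a$ : root lattice and positive cone
\item $W$ : Weyl group, generated by the reflections $s_a(\lambda)=\lambda-\lambda(h_a)\alpha_a$
\item $w_0$ : longest element of $W$, which satisfies $w_0(Q^{+})=-Q^{+}$
\item $\cR=\C[[e^{-\alpha_j}]]_{j\in I}$ : ring of formal power series
\item $\cR_1$ : multiplicative group of the elements of $\cR$ with constant term $1$
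\end{itemize}

\subsection{Characters of Kirillov-Reshetikhin modules}
The parameter $q\in\C^{\times}$ is assumed not to be a root of unity. By definition, $Q^{(a)}_m$ is the character of the restriction of the KR module to $U_q(\g)$. It does not depend on the spectral parameter, and $Q^{(a)}_0=1$. As the character of a finite-dimensional $U_q(\g)$-module, it is $W$-invariant. All weights of the module lie in $m\omega_a-Q^{+}$, and $m\omega_a$ has multiplicity one. Hence the normalized character
$$
\nQ{a}{m}:=e^{-m\omega_a}Q^{(a)}_m
$$
is a polynomial belonging to $\cR_1$.

\begin{thm}[{\cite[Theorem 1.1]{Nak}, \cite[Theorems 3.3 and 3.4]{Her}}]\label{thm:NH}
For $a\in I$ and $m\geq 1$,
\begin{equation}\label{eqn:Qsys}
(Q^{(a)}_m)^2-Q^{(a)}_{m+1}Q^{(a)}_{m-1}=\prod_{b:C_{ab}<0}\ \prod_{k=0}^{|C_{ab}|-1}Q^{(b)}_{\lfloor(|C_{ba}|m+k)/|C_{ab}|\rfloor}.
\end{equation}
Moreover, each coefficient of $\nQ{a}{m}$ is independent of $m$ for large $m$.
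\end{thm}
The last assertion is the meaning of (\ref{eqn:limit}). In particular, $\nc{a}\in\cR_1$.

\subsection{Reflections of formal sums}
Let $\cF$ be the vector space of all formal sums $\sum_{\beta\in Q}c_\beta e^{\beta}$ with $c_\beta\in\C$, with no condition on the support. It contains $\cR$. Throughout, a sequence in $\cF$ \emph{converges} if each of its coefficients is eventually constant. The group $W$ acts on $\cF$ by
$$
w\Big(\sum_\beta c_\beta e^{\beta}\Big)=\sum_\beta c_\beta e^{w\beta}.
$$
This action only permutes coefficients, so it commutes with limits. Multiplication in $\cR$ and inversion in $\cR_1$ also commute with limits, because each coefficient of the result depends on finitely many coefficients of the arguments.

For $f\in\cR_1$, put $\log f=-\sum_{n\geq 1}(1-f)^n/n$. This is an element of $\cR$ with constant term $0$. The map $\log$ is injective and turns products into sums.

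\begin{lemma}\label{lem:log}
Let $w\in W$. If $f$ and $w(f)$ both lie in $\cR_1$, then $w(\log f)=\log w(f)$.
\end{lemma}
\begin{proof}
Let $u=\sum u_\gamma e^{\gamma}$ and $v=\sum v_\delta e^{\delta}$ be such that $u,v,w(u),w(v)\in\cR$. Then $w(uv)=w(u)w(v)$, since the coefficient of $e^{w\beta}$ on either side is the finite sum $\sum_{\gamma+\delta=\beta}u_\gamma v_\delta$. By induction, $w((1-f)^n)=(1-w(f))^n$ for all $n\geq 1$. Divide by $-n$ and sum over $n$.
\end{proof}

\begin{example}
In type $A_1$, put $x=e^{-\alpha_1}$. Then $\nQ{1}{m}=1+x+\dots+x^m$ and $\nc{1}=1+x+x^2+\cdots$. The sum $s_1(\nc{1})=1+x^{-1}+x^{-2}+\cdots$ is not in $\cR$, and it cannot be multiplied by $\nc{1}$. In contrast, $\ps{1}=1$ is fixed by $s_1$. Note that $\ps{1}=\nQ{1}{m}-x\nQ{1}{m-1}$ for all $m\geq 1$. The same difference is used for general $\g$ in the next section.
\end{example}

\section{Reflection relations among normalized characters}\label{sec:rel}
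We now compute the effect of the simple reflections on the limits. Recall that $\ps{a}=(1-e^{-\alpha_a})\nc{a}\in\cR_1$.

\begin{prop}\label{prop:rel}
For each $a\in I$, the following identities hold in $\cF$:
\begin{align}
s_a(\nc{b})&=\nc{b}\qquad(b\neq a),\label{eqn:fix}\\
s_a(\ps{a})&=(\ps{a})^{-1}\prod_{b\neq a}(\nc{b})^{-C_{ab}}.\label{eqn:flip}
\end{align}
In particular, $s_a(\ps{a})\in\cR_1$.
\end{prop}
\begin{proof}
For $b\neq a$, the reflection $s_a$ fixes $\omega_b$ and $Q^{(b)}_m$, hence also $\nQ{b}{m}$. Letting $m\to\infty$ gives (\ref{eqn:fix}).

To prove (\ref{eqn:flip}), abbreviate $x=e^{-\alpha_a}$ and $f_m=\nQ{a}{m}$. Since $s_a(\omega_a)=\omega_a-\alpha_a$ and $Q^{(a)}_m$ is $W$-invariant, we have $s_a(f_m)=x^{-m}f_m$. Also $s_a(x)=x^{-1}$. Therefore
\begin{equation}\label{eqn:key}
s_a(f_m-xf_{m-1})=x^{-m}(f_m-f_{m-1}),\qquad m\geq 1.
\end{equation}
As $m\to\infty$, the left-hand side tends to $s_a(\ps{a})$. We find the limit of the right-hand side from the $Q$-system.

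For integers $N$ and $n\geq 1$, one has $\sum_{k=0}^{n-1}\lfloor(N+k)/n\rfloor=N$. So the highest weights of the factors on the right of (\ref{eqn:Qsys}) add up to
$$
m\sum_{b\neq a}|C_{ba}|\,\omega_b=m(2\omega_a-\alpha_a).
$$
Multiplying (\ref{eqn:Qsys}) by $e^{-2m\omega_a}$, we get
\begin{equation}\label{eqn:norQ}
f_m^2-f_{m+1}f_{m-1}=x^mp_m,
\end{equation}
where $p_m$ is the right-hand side of (\ref{eqn:Qsys}) with each character replaced by its normalization. For each $b$ there are $|C_{ab}|$ factors, and their lower indices tend to infinity with $m$. Thus $p_m$ tends to $p:=\prod_{b\neq a}(\nc{b})^{-C_{ab}}$.

Put $g_m=p_m/(f_mf_{m-1})\in\cR_1$, so that $g_m\to p/(\nc{a})^2$. Dividing (\ref{eqn:norQ}) by $f_mf_{m-1}$ gives
$$
\frac{f_m}{f_{m-1}}-\frac{f_{m+1}}{f_m}=x^mg_m.
$$
Sum this over the indices $m,m+1,m+2,\dots$. The left-hand side telescopes, and $f_{n+1}/f_n\to 1$ because $f_n$ converges in $\cR_1$. We obtain $f_m/f_{m-1}-1=\sum_{k\geq 0}x^{m+k}g_{m+k}$, that is,
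\begin{equation}\label{eqn:tail}
x^{-m}(f_m-f_{m-1})=f_{m-1}\sum_{k\geq 0}x^kg_{m+k}.
\end{equation}
Only the terms with $k\leq d$ contribute to a monomial of total degree $d$, so we may let $m\to\infty$ term by term. The limit of (\ref{eqn:tail}) is
$$
\nc{a}\cdot\frac{1}{1-x}\cdot\frac{p}{(\nc{a})^2}=\frac{p}{\ps{a}}.
$$
Comparing with (\ref{eqn:key}) gives (\ref{eqn:flip}).
\end{proof}

\begin{remark}
The passage to the limit in $p_m$ is the same as in \cite[Section 3]{Lee}. The divisibility of $f_m-f_{m-1}$ by $x^m$, which (\ref{eqn:tail}) recovers, is known from \cite[Lemma 5.8]{Her}. As explained in \cite{Lee}, the relation (\ref{eqn:rel}) is a variant of the $Q\widetilde{Q}$-system of Frenkel and Hernandez \cite{FH2}. For Weyl group symmetries of that system at the level of $q$-characters, see \cite{FH3}.
\end{remark}

\section{Proof of Main Theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
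Let $W$ act on $\cF\otimes\h^{*}$ through both factors. For $\alpha\in\posR$, put
$$
\ell_\alpha=-\log(1-e^{-\alpha})=\sum_{n\geq 1}\frac{e^{-n\alpha}}{n},
$$
and define
$$
L=\sum_{a\in I}\log\nc{a}\otimes\alpha_a,\qquad M=\sum_{\alpha\in\posR}\ell_\alpha\otimes\alpha.
$$
The $\alpha_a$-component of $M$ is $\sum_{\alpha\in\posR}[\alpha]_a\ell_\alpha$, which is the logarithm of the right-hand side of (\ref{eqn:main}). It therefore suffices to show that $L=M$.

Fix $a\in I$. By Proposition \ref{prop:rel} and Lemma \ref{lem:log}, the reflection $s_a$ fixes $\log\nc{b}$ for $b\neq a$, and
\begin{equation}\label{eqn:logrel}
s_a(\log\ps{a})=-\log\ps{a}-\sum_{b\neq a}C_{ab}\log\nc{b}.
\end{equation}
Consider the element
$$
L-\ell_{\alpha_a}\otimes\alpha_a=\log\ps{a}\otimes\alpha_a+\sum_{b\neq a}\log\nc{b}\otimes\alpha_b.
$$
Since $s_a(\alpha_a)=-\alpha_a$ and $s_a(\alpha_b)=\alpha_b-C_{ab}\alpha_a$, its image under $s_a$ is
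$$
\Big(-s_a(\log\ps{a})-\sum_{b\neq a}C_{ab}\log\nc{b}\Big)\otimes\alpha_a+\sum_{b\neq a}\log\nc{b}\otimes\alpha_b.
$$
By (\ref{eqn:logrel}), the expression in parentheses equals $\log\ps{a}$. So $s_a$ fixes $L-\ell_{\alpha_a}\otimes\alpha_a$. It also fixes
$$
M-\ell_{\alpha_a}\otimes\alpha_a=\sum_{\alpha\in\posR\setminus\{\alpha_a\}}\ell_\alpha\otimes\alpha,
$$
because it permutes $\posR\setminus\{\alpha_a\}$. Subtracting, we see that $s_a$ fixes $L-M$. As $a$ was arbitrary, $L-M$ is $W$-invariant.

Write $L-M=\sum_{\beta\in Q}e^{-\beta}\otimes v_\beta$ with $v_\beta\in\h^{*}$. Invariance means that $v_{w\beta}=w(v_\beta)$ for all $w\in W$, so the set $S=\{\beta\in Q: v_\beta\neq 0\}$ is $W$-stable. Each logarithm above is a power series with constant term $0$, so $S\subseteq Q^{+}\setminus\{0\}$. But then $S=w_0(S)\subseteq -Q^{+}$ as well, and $S$ must be empty. Hence $L=M$.
\end{proof}

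\end{document}
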